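\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}{Construction}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}

\title{Perfect shuffling with an almost linear number of lazy transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lazy transposition swaps two given positions with a given probability. How many independent lazy transpositions are needed to produce an exactly uniform permutation of $n$ points? Counting shows that $\log_2 n!$ are necessary, but all published constructions have quadratic length. Groenland, Johnston, Radcliffe and Scott conjectured that $o(n^2)$ suffice and asked for the true order of growth. We prove that the answer is $n^{1+o(1)}$.
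\end{abstract}

\section{Introduction}

The \emph{lazy transposition} $(u,v,p)$ is the random permutation that swaps the positions $u$ and $v$ with probability $p$, and otherwise does nothing. A \emph{transposition shuffle} is a sequence of independent lazy transpositions whose composition is exactly uniform on $S_n$. The pairs and the probabilities are fixed in advance. We write $U(n)$ for the least length of such a sequence.

The problem of determining $U(n)$ is due to Fitzsimons \cite{stack} and to Angel and Holroyd \cite{AH}. A sequence of length $\ell$ has at most $2^\ell$ outcomes, so $U(n)\geq\log_2 n!$, and several different constructions give $U(n)\leq\binom n2$. Groenland, Johnston, Radcliffe and Scott \cite{GJRS} proved that $U(n)\leq\frac23\binom n2+O(n\log n)$, which is the best published bound that we know of. They singled out the following problem, and conjectured a positive answer to its second part.

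\begin{problem}[\cite{GJRS}]\label{prob:main}
How fast does $U(n)$ grow? In particular, is $U(n)=o(n^2)$?
\end{problem}

Our main result proves the conjecture and determines the exponent.

\begin{theorem}\label{thm:main}
For every $\alpha>0$ we have $U(n)=O_\alpha(n^{1+\alpha})$. Hence $U(n)=n^{1+o(1)}$.
\end{theorem}

Almost linear bounds were known for two relaxations. Czumaj \cite{Czumaj} showed that $O(n\log n)$ lazy transpositions can come polynomially close to uniform in total variation. Janzer, Johnson and Leader \cite{JJL} introduced \emph{strong $(t,n)$-shuffles}, in which every $t$-tuple has an exactly uniform image, and constructed ones of length $O(n\log n)$ for $t=1$ and $O(n\log^2 n)$ for $t=2$. Theorem \ref{thm:main} gives length $n^{1+o(1)}$ for every $t$.

The theorem also applies to the two variants studied in \cite{GJRS}. Let $U_t(n)$ be the least length of a sequence under which the tuple $(1,\dots,t)$ has a uniform image. Let $\widetilde U(n)$ be the least length of a transposition shuffle in which every transposition involves position $1$. The bounds in \cite{GJRS} have order $tn$ and $n^2$ respectively.

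\begin{corollary}\label{cor:variants}
For every $\alpha>0$ and $1\leq t\leq n$ we have $U_t(n)=O_\alpha(t^\alpha n)$. Moreover, $\widetilde U(n)=n^{1+o(1)}$.
\end{corollary}

The idea of the proof is to make an approximate shuffle cancel its own error. A distribution evolves linearly, so we may split it into two signed parts. We design short sequences which act on the main part as uniform shuffles of a few positions, and on the other part as the steps of an arbitrary computation. The second part shrinks by a constant factor at each step. We then apply a very accurate approximate shuffle to the main part, in such a way that extra accuracy does not shrink the second part any further. The second part computes the remaining error and subtracts it. For this to work, the error must be a sum of terms which are both tiny and quick to compute.

Several ingredients come from earlier work. The use of hypergeometric layers is taken from the divide and conquer construction of \cite{stack,AH}, and tuning a probability by continuity appears in \cite{JJL}. Storing bits in singlet states and acting on them with transpositions is the basis of exchange-only quantum computation \cite{DiV,KBLW}. Our version of this uses Marin's description \cite{Marin} of the Lie algebra generated by the transpositions, together with a standard argument from control theory \cite{JS}. Our table look-ups are modelled on the bucket brigade memory of \cite{GLM}.

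In Section \ref{sec:prelim} we reduce Theorem \ref{thm:main} to a statement about random subsets. Section \ref{sec:aux} contains two auxiliary shuffles, and Section \ref{sec:compute} shows how to compute with lazy transpositions. The main construction is in Section \ref{sec:main}, and Section \ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{The action on subsets}

Let $\Omega$ be a set of $n$ positions, some of which hold indistinguishable counters. A \emph{state} is a real linear combination of subsets of $\Omega$. We identify the space of states with
\[(\mathbb R^2)^{\otimes\Omega}=\mathbb R[z_v:v\in\Omega]/(z_v^2:v\in\Omega),\]
where the monomials are orthonormal and the degree is the number of counters. A random permutation acts on states through its expectation, which we call its \emph{operator}. Products of operators are read from right to left, and reversing a sequence replaces its operator $G$ by the adjoint $G^*$. An operator is \emph{admissible} if it is a linear combination of permutations.

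Let $\Pi_X$ be the uniform shuffle of $X\subseteq\Omega$, and let $\Pi_\cQ=\prod_{X\in\cQ}\Pi_X$ for a partition $\cQ$. We write $z_X=\sum_{v\in X}z_v$ and $(x)_j=x(x-1)\cdots(x-j+1)$. For a matching $\mu$ with oriented edges, put
\[d_\mu=\prod_{uv\in\mu}(z_u-z_v),\qquad \Delta_\mu=\prod_{uv\in\mu}\bigl(1-(u,v)\bigr).\]
On the positions covered by $\mu$ we have $\Delta_\mu=d_\mu d_\mu^*$. Let $V_j=V_j(\Omega)$ be the span of the $d_\mu$ with $|\mu|=j$. We use the following standard facts (see \cite{CST,FH}).

\begin{enumerate}[label=(R\arabic*)]
\item For $j\leq n/2$, the space $V_j$ is the irreducible representation of shape $(n-j,j)$. It is the orthogonal complement, in degree $j$, of the multiples of $z_\Omega$. The states of degree $t\leq n/2$ form the orthogonal sum $\bigoplus_{j\leq t}z_\Omega^{t-j}V_j$, and $\|z_\Omega^lv\|^2=l!\,(n-2j)_l\|v\|^2$ for $v\in V_j$.
\item The restriction of $V_j(\Omega)$ to the permutations of $X\subseteq\Omega$ contains only copies of $V_i(X)$ with $j-|\Omega\setminus X|\leq i\leq j$.
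\item If $\Omega$ is partitioned into $X$ and $Y$, then $\Pi_X\Pi_YV_j$ has dimension at most one.
\item The admissible operators are exactly those that commute with the diagonal action of $SL_2(\mathbb R)$. They correspond bijectively to tuples of endomorphisms of the $V_j$. If $\mu$ is a perfect matching, then $d_\mu$ is fixed by $SL_2(\mathbb R)$.
\end{enumerate}

Let $\Theta_j$ be the orthogonal projection onto the sum of all copies of $V_j$. Put $\theta_j=j(n+1-j)$ and $\Sigma_i=\sum_{|\mu|=i}\Delta_\mu$, where each unoriented matching is counted once.

\begin{lemma}\label{lem:central}
Let $j\leq t\leq n/2$. On states of degree at most $t$,
\begin{equation}\label{eq:newton}
\Theta_j=\sum_{i=j}^t\frac{i!}{\prod_{0\leq h\leq i,\ h\neq j}(\theta_j-\theta_h)}\,\Sigma_i.
\end{equation}
In degree $j$ we have $\Sigma_j=\zeta_j\Theta_j$, where $\zeta_j=(n+1-j)_j$.
\end{lemma}

\begin{proof}
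By the content formula for the sum of all transpositions, $\Sigma_1$ acts on $V_l$ as $\theta_l$. If $|\mu|=i$, then $\Delta_\mu$ maps $V_l$ into $d_\mu V_{l-i}(X)$, where $X$ is the set of uncovered positions. The operator $\Sigma_1$ of $X$ acts there as $(l-i)(n+1-l-i)=\theta_l-\theta_i$. Summing over $\mu$ gives $(i+1)\Sigma_{i+1}=(\theta_l-\theta_i)\Sigma_i$ on $V_l$. Thus $i!\,\Sigma_i$ acts as $\prod_{h<i}(\theta_l-\theta_h)$, and \eqref{eq:newton} is Newton's interpolation formula. The last claim is the case $t=j$.
\end{proof}

Since $\theta_j-\theta_h=(j-h)(n+1-j-h)$, each coefficient in \eqref{eq:newton} is a signed ratio of boundedly many factorials.

Let $\cQ=\{X_1,X_2,\dots\}$ be a partition. The image of $\Pi_\cQ$ has the \emph{count basis} $[c]$, where $[c]$ is the uniform distribution on the sets with $c_i$ points in each $X_i$. If $\mu$ has an edge inside a part, then $\Pi_\cQ d_\mu=0$. Otherwise $\mu$ has a \emph{type} $g=(g_{ii'})_{i<i'}$, which counts its edges between each pair of parts. There are $n_g=\prod_i(|X_i|)_{\deg_g(i)}/\prod g_{ii'}!$ matchings of type $g$. Orienting edges towards the larger index, we get
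\begin{equation}\label{eq:dg}
d_g:=\Pi_\cQ d_\mu=\sum_{e\leq g}\ \prod_{i<i'}(-1)^{e_{ii'}}\binom{g_{ii'}}{e_{ii'}}\,[c(g,e)],
\end{equation}
where each pair $i<i'$ contributes $g_{ii'}-e_{ii'}$ counters to $X_i$ and $e_{ii'}$ to $X_{i'}$. By Lemma \ref{lem:central}, in degree $j$ we have
\begin{equation}\label{eq:frame}
\Theta_j\Pi_\cQ=\zeta_j^{-1}\sum_{|g|=j}n_g\,d_gd_g^*.
\end{equation}

\subsection{Exchanges}

A \emph{layer} between disjoint sets $X$ and $Y$ is a set of disjoint lazy transpositions, each joining $X$ to $Y$. An \emph{exchange} is a layer that is preceded and followed by $\Pi_X\Pi_Y$. We allow $Y=\emptyset$. A hypergeometric random variable with values in $\{0,\dots,k\}$ is distributed as a sum of $k$ independent Bernoulli variables \cite{HP}. So the number of swaps made by a layer of size $k$ can be given any such law.

Suppose that $\Omega=X\cup Y$ and that $\mu$ consists of $j$ edges from $X$ to $Y$. The space in (R3) is spanned by $\psi=\Pi_X\Pi_Yd_\mu$. The coefficient in $\psi$ of a set with $l$ points in $X$ is $(-1)^{j-l}j!/\bigl((|X|)_l(|Y|)_{j-l}\bigr)$, and in particular
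\begin{equation}\label{eq:norm}
\|\psi\|^2\geq n^{-j}.
\end{equation}
Start $j$ counters in $Y$, and let $p_l$ be the probability that a given exchange moves exactly $l$ of them to $X$. Taking the inner product with $\psi$ shows that the exchange multiplies $\psi$ by
\begin{equation}\label{eq:eigen}
\sum_{l=0}^j(-1)^lp_l\,\frac{(|Y|)_j}{(|X|)_l\,(|Y|)_{j-l}}.
\end{equation}

\begin{lemma}\label{lem:select}
Let $S\subseteq Z$ and $|S|\leq k$. There is a product $\Sel$ of at most $\lceil|Z|/k\rceil$ exchanges, between sets of size at most $k$, which leaves in $S$ a uniform ordered sample of the contents of $Z$. Hence $\Pi_{Z\setminus S}\Sel=\Pi_Z=\Sel^*\Pi_{Z\setminus S}$.
\end{lemma}

\begin{proof}
Cut $Z\setminus S$ into pieces $Z_1,Z_2,\dots$ of size at most $k$, and exchange $S$ with each piece in turn. Give the number of swaps with $Z_i$ the law of $|X\cap Z_i|$, where $X$ is a uniform $|S|$-subset of $S\cup Z_1\cup\dots\cup Z_i$. By induction, $S$ then holds a uniform ordered sample from this union.
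\end{proof}

We call this \emph{selecting $S$ from $Z$}.

\subsection{Reduction to mixers}

Fix $\alpha\in(0,1)$. A \emph{scheme} is a sequence of lazy transpositions and uniform shuffles $\Pi_X$. Its \emph{cost} is $1$ for each lazy transposition plus $|X|^{1+\alpha}$ for each $\Pi_X$. A \emph{$t$-mixer} on $X$ is a scheme whose operator vanishes on $V_1(X),\dots,V_t(X)$. By (R1) it sends every $t$-subset of $X$ to a uniform $t$-subset. By (R2) it agrees with $\Pi_X$ on $V_j(\Omega)$ whenever $j\leq t$ and $X\subseteq\Omega$.

\begin{proposition}\label{prop:mixer}
There is an absolute constant $\rho\in(0,1/2)$ with the following property. For every $\xi>0$ and all sufficiently large $N$, there is a $\lfloor\rho N/3\rfloor$-mixer on $N$ positions of cost at most $\xi N^{1+\alpha}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:variants}, assuming Proposition \ref{prop:mixer}]
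Choose $\xi>0$ with $(\rho/3)^{1+\alpha}+(1-\rho/3)^{1+\alpha}+\xi<1$, and let $t=\lfloor\rho N/3\rfloor$. Shuffle the first $t$ positions, shuffle the other $N-t$, and apply the mixer. The resulting permutation is uniform. For large $N$ this scheme has cost less than $N^{1+\alpha}$, so it only shuffles proper subsets. Replacing these shuffles by optimal transposition shuffles, we obtain $U(N)\leq C_\alpha N^{1+\alpha}$ by induction, where $C_\alpha\geq1$ covers the small values of $N$.

The reverse of the selection in Lemma \ref{lem:select}, with $S=\{1,\dots,t\}$ and $k=t$, gives $U_t(n)\leq\lceil n/t\rceil(4U(t)+t)$. Finally, $\widetilde U(n)\leq3U(n)$ as observed in \cite{GJRS}, since $(u,v,p)=(1,u,1)(1,v,p)(1,u,1)$.
\end{proof}

The rest of the paper proves Proposition \ref{prop:mixer}. We fix a large even integer $m$, and set
\[\delta=\alpha/10,\qquad\eta=\alpha\delta/4,\qquad\gamma=1/(4m^2),\qquad a=100m.\]
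We let $N\to\infty$, and all sets of positions have size at most $N$. To an integer $t$ we associate
\[\bar t=\max\{t,N^\gamma\},\qquad q=\lceil\bar t^{\,\delta}\rceil,\qquad L=\lceil\bar t^{\,2\eta}\rceil.\]
The notation $\Ot$ hides powers of $\log N$. Implied constants may depend on $\alpha$ and $m$ unless they are called absolute.

\section{Two auxiliary shuffles}\label{sec:aux}

We first give a cheap mixer for a small number of counters. It will start our induction.

\begin{lemma}\label{lem:base}
Let $t=\lfloor\sqrt{\log N}\rfloor$ and $\sqrt N\leq k\leq N$. Every set has a $t$-mixer consisting of at most $N^{1+o(1)}/k$ exchanges between sets of size at most $k$.
\end{lemma}

\begin{proof}
Call $G$ a \emph{$j$-merge} for $(X,Y)$ if $G\Pi_X\Pi_Y$ is a $j$-mixer on $X\cup Y$. We construct $j$-merges recursively for $j\leq t$ and nearly balanced pairs. Let $n=|X|+|Y|$. If $j=0$ we do nothing, and if $n\leq k$ we use $\Pi_{X\cup Y}$.

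Otherwise, let $\varphi(c)$ be the number \eqref{eq:eigen} for the exchange that makes exactly $c$ swaps. Here $p_l=\binom jl(c)_l(|Y|-c)_{j-l}/(|Y|)_j$. So $\varphi(c)$ is a rational number in $[-1,1]$ with denominator at most $n^{2j}$. The exchange equals $\Pi_{X\cup Y}$ when $c$ has the appropriate hypergeometric law, and then $\mathbb E\varphi(c)=0$. By Hoeffding's inequality, this $c$ lies within $n^{2/3}$ of $|X||Y|/n$ except with probability $o(n^{-2j})$. Hence $\varphi(c)\varphi(c+1)\leq0$ for some $c$ in this range. Choose $p$ with $(1-p)\varphi(c)+p\varphi(c+1)=0$.

Take $c$-sets $X_1\subset X$ and $Y_1\subset Y$, and points $x\in X\setminus X_1$ and $y\in Y\setminus Y_1$. Put $X'=(X\setminus X_1)\cup Y_1$ and $Y'=X_1\cup(Y\setminus Y_1)$. By the choice of $p$,
\[\Pi_{X'}\Pi_{Y'}\,(x,y,p)\,\Pi_X\Pi_Y=0\quad\text{on }V_j.\]
Our merge begins with $(x,y,p)$. It continues with a $j$-merge for $(X\setminus(X_1\cup\{x\}),Y_1)$, and the reverse of a selection of $\{x\}$ from $X'$. On $V_0,\dots,V_j$ these two steps have the same effect as $\Pi_{X'}$. We treat $Y'$ in the same way, which kills $V_j$. We finish with a $(j-1)$-merge for $(X',Y')$.

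In the two smaller merges, the ratio of the sizes of the two sides differs from $|X|/|Y|$ by $O(k^{-1/3})$. If we start from an equal split, all pairs therefore stay nearly balanced, and the sizes fall below $k$ after $O(\log N)$ steps. By induction on $j$, a $j$-merge uses at most $O(\log N)^j\lceil n/k\rceil$ exchanges. To get a $t$-mixer, halve the set, mix both halves recursively and apply a $t$-merge. This loses one more factor of $O(\log N)$, and $O(\log N)^{t+1}=N^{o(1)}$.
\end{proof}

Our approximate shuffle alternates between the rows and columns of a grid. We need more than a bound on its error: we need an expansion in which every term is small. Suppose that $n=q^2k$, and partition $\Omega$ into rows $X_1,\dots,X_q$ and into columns $Y_1,\dots,Y_q$ with $|X_l\cap Y_{l'}|=k$. Let $w=qk$. For an array $c$ of non-negative integers, $|c|$ is the sum of its entries and $c!$ is the product of their factorials. For $c\in\{0,\dots,w\}^q$ put
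\[x_c=\frac1{\sqrt{c!}}\prod_lz_{X_l}^{c_l},\qquad y_c=\frac1{\sqrt{c!}}\prod_lz_{Y_l}^{c_l}.\]
Define $\mathsf a_r$ by $(1+u)^k\exp(-ku)=\sum_r\mathsf a_ru^r$. For $h\leq w$ let $\mathsf b_h=\mathbb E(w/\mathsf G-1)^h$, where $\mathsf G$ is a Gamma variable of shape $w+1$.

\begin{lemma}\label{lem:grid}
There is an absolute constant $\rho\in(0,1/2)$ such that the following holds if $n$ is large, $q\leq n^{1/5}$ and $1\leq j=|c|\leq\rho n$. Modulo multiples of $z_\Omega$, we have $\Pi_{Y_1}\cdots\Pi_{Y_q}x_c\equiv\sum\nu\,y_{c'}$, where
\begin{equation}\label{eq:nu}
\nu=\sqrt{c!\,c'!}\cdot\frac{\prod_{l,l'}\mathsf a_{r_{ll'}}}{w^{|r|}}\cdot\frac{|h|!}{q^{|h|}\,e!\,h!}\cdot\prod_{l'}\binom{r_{\cdot l'}}{p_{l'}}\mathsf b_{p_{l'}+h_{l'}}.
\end{equation}
The sum is over $q\times q$ arrays $r$, with row sums $r_{l\cdot}$ and column sums $r_{\cdot l'}$, and over vectors $e,h,p$, subject to $c_l=r_{l\cdot}+e_l$, $c'_{l'}=r_{\cdot l'}+h_{l'}\leq w$, $|e|=|h|$ and $p_{l'}\leq r_{\cdot l'}$. Moreover, $\sum|\nu|\leq2^{-j}$.
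\end{lemma}

\begin{proof}
Take variables $\xi_1,\dots,\xi_q$ with mean $\bar\xi$. Then $\sum_c\xi^cx_c/\sqrt{c!}=\prod_l\prod_{v\in X_l}(1+\xi_lz_v)$. Shuffling a column $Y$ replaces its factor in this product by the image of
\[\prod_l(1+\xi_lu)^k=\exp(w\bar\xi u)\prod_l\sum_r\mathsf a_r\xi_l^ru^r\]
under the linear map that sends $u^i$ to $z_Y^i/(w)_i$ for $i\leq w$, and to zero for $i>w$. We have $w^i/(w)_i=\mathbb E(w/\mathsf G)^i=\sum_h\binom ih\mathsf b_h$. By Vandermonde's identity, the map therefore sends $u^r\exp(w\bar\xi u)$ to
\[\exp(\bar\xi z_Y)\Bigl(\frac{z_Y}{w}\Bigr)^r\sum_{p\leq r,\ h\leq w-r}\binom rp\mathsf b_{p+h}\frac{(\bar\xi z_Y)^h}{h!}.\]
The product of the exponentials over all columns is $\exp(\bar\xi z_\Omega)\equiv1$. Extracting the coefficient of $\xi^c$ gives \eqref{eq:nu}.

In the estimates that follow, all constants are absolute. For complex $u$ we have $|(1+u)\exp(-u)|\leq\exp(|u|^2/2)$. Cauchy's estimate on the circle $|u|^2=r/k$ then gives $\mathsf a_r^2\leq(3k)^r/r!$. Next, $\mathsf b_h=\mathbb E(w-\mathsf G')^h/(w)_h$, where $\mathsf G'$ has shape $w+1-h$. The $L^h$ norm of $w-\mathsf G'$ is $O(\sqrt{wh})$ by Bernstein's inequality, and $(w)_h\geq(w/3)^h$. Thus $\mathsf b_h^2\leq O(h/w)^h$, and so $\mathsf b_{p+h}^2\leq O(1)^{p+h}h!/w^h$ whenever $p+h\leq w$. Finally, $c!\,c'!\leq4^je!\,h!\prod r_{l\cdot}!\prod r_{\cdot l'}!$. As $w^2/k=qw=n$, these bounds give
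\[\nu^2\leq O(1)^j\cdot\frac{\prod r_{l\cdot}!\prod r_{\cdot l'}!}{r!\,|r|!}\cdot\frac{|h|!}{q^{|h|}e!}\cdot\frac{|r|!\,|h|!}{n^j}.\]
The first fraction is a hypergeometric probability and the second is a multinomial probability. Hence $\nu^2\leq O(j/n)^j$. There are at most $2^j\binom{j+2q^2}{j}$ terms, so
\[\sum|\nu|\leq O\bigl(\sqrt{j/n}+q^2/\sqrt n\bigr)^j,\]
which is at most $2^{-j}$ if $\rho$ is small enough.
\end{proof}

\section{Computing with lazy transpositions}\label{sec:compute}

\subsection{Flags}

We use the following case of Marin's theorem \cite[Th\'eor\`eme A]{Marin}: \emph{for $n\geq5$, the derived algebra of the Lie subalgebra of $\mathbb RS_n$ generated by the transpositions maps onto $\bigoplus_{j\geq1}\mathfrak{sl}(V_j)$.} Indeed, that theorem gives an independent special linear factor for the standard representation and for each pair of distinct conjugate partitions that are not hooks. For $j\geq2$, the shape $(n-j,j)$ is not a hook and its conjugate has at least three rows.

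\begin{lemma}\label{lem:local}
Let $\cQ$ and $\cQ'$ be partitions of a set $X$ with $|X|\geq5$. Suppose that one of them has a part with at least as many elements as the other has parts. Then there are $\eps_0>0$ and $\ell$ with the following property. If $G$ is admissible, $G=\Pi_{\cQ'}G\Pi_\cQ$, $G\Pi_X=0$ and $\|G\|\leq\eps_0$, then $\Pi_X+G$ is the operator of a sequence of at most $\ell$ lazy transpositions.
\end{lemma}

\begin{proof}
Let $\Gamma=\prod_{j\geq1}SL(V_j)$, with Lie algebra $\mathfrak g$. For a transposition $\tau$, let $A_\tau$ be $\tau$ minus the average of all transpositions. The $A_\tau$ lie in $\mathfrak g$, sum to zero, and generate $\mathfrak g$ by Marin's theorem. For $x\geq0$, the operator $\exp(x(\tau-1))$ is a lazy transposition, and on each $V_j$ it is a positive multiple of $\exp(xA_\tau)$. Let $\mathcal S\subseteq\Gamma$ be the semigroup generated by these elements $\exp(xA_\tau)$. Since $-A_\tau=\sum_{\tau'\neq\tau}A_{\tau'}$, the Lie product formula puts $\exp(-xA_\tau)$ in the closure of $\mathcal S$. So $\mathcal S$ is dense in $\Gamma$.

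Among all maps $\Phi(x)=\exp(x_1A_{\tau_1})\cdots\exp(x_\ell A_{\tau_\ell})$ and all points $x^0$ with positive coordinates, choose a pair for which the derivative has maximum rank. Let $\mathfrak e\subseteq\mathfrak g$ be the image of this derivative, translated on the right to the identity. Multiplying on the left by $g\in\mathcal S$ and by one further factor cannot increase the rank, so $A_\tau\in\operatorname{Ad}(g)\mathfrak e$ for every $\tau$. By density this holds for every $g\in\Gamma$. Thus $\mathfrak e$ contains an ideal containing every $A_\tau$, and $\mathfrak e=\mathfrak g$. In particular, $\mathcal S$ contains a non-empty open set $\mathcal O$. For every $g\in\Gamma$ the set $g\mathcal O^{-1}$ meets $\mathcal S$, and so $\mathcal S=\Gamma$.

By our assumption on the partitions, suitable conjugates of their Young subgroups generate the symmetric group of $X$. Hence $\dim\Pi_\cQ V_j+\dim\Pi_{\cQ'}V_j\leq\dim V_j$ for $j\geq1$. So there is $g_0\in\Gamma$ with $\Pi_{\cQ'}g_0\Pi_\cQ=0$, and after lengthening $\Phi$ we may assume that $\Phi(x^0)=g_0$.

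Let $\Psi(x)$ be the product of lazy transpositions corresponding to $\Phi(x)$. Consider $x\mapsto\Pi_{\cQ'}\Psi(x)\Pi_\cQ$ as a map into $\bigoplus_{j\geq1}\operatorname{Hom}(\Pi_\cQ V_j,\Pi_{\cQ'}V_j)$. It vanishes at $x^0$. Its derivative there is surjective, because $\mathfrak{sl}(V_j)g_0+\mathbb Rg_0=\operatorname{End}(V_j)$ and $g_0$ itself contributes zero. Its image therefore contains a neighbourhood of zero. On $V_0$ the operator is the identity, and $\Pi_\cQ$ and $\Pi_{\cQ'}$ are products of lazy transpositions, so the lemma follows.
\end{proof}

We only apply Lemma \ref{lem:local} to sets whose size is bounded in terms of $m$. We fix one sufficiently small $\eps=\eps(m)>0$ for all these applications.

A \emph{flag} is a set $C$ of $2a$ positions, divided into two halves. Take a perfect matching $\mu$ between the halves, shuffle each half of $d_\mu$, and normalise to get a unit vector $\phi$. It is fixed by $SL_2(\mathbb R)$, and $\Pi_C\phi=0$. The flag is \emph{up} in states of the form $\phi\otimes v$, and \emph{down} in states fixed by $\Pi_C$. These two subspaces are orthogonal.

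Let $G$ be an admissible operator of norm at most $10$ on a set $X$ disjoint from $C$, with $|X|\leq a-2$. Apply Lemma \ref{lem:local} with the partition of $C\cup X$ into the two halves and singletons. It shows that the \emph{flagged operation}
\[\Pi_{C\cup X}+\eps\,\phi\phi^*\otimes G\]
is a product of $O(1)$ lazy transpositions. When the flag is down, this acts as $\Pi_{C\cup X}$ and the flag stays down. When the flag is up, it acts as $\eps G$ and the flag stays up.

A \emph{bit} is stored on four positions, in the two-dimensional space $V_2$ of these positions. We use an orthonormal basis $|0\rangle,|1\rangle$ with $|0\rangle=\frac12(z_1-z_2)(z_3-z_4)$. By (R4), every real matrix on a few bits extends to an admissible operator. So does a permutation of further positions that is controlled by these bits.

\begin{lemma}\label{lem:routines}
Let $X$ be disjoint from $C$. The following sequences exist, and each preserves both states of the flag.
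\begin{enumerate}[label=(\roman*)]
\item A sequence $\Res_X$ of length $O(|X|)$. With the flag down, $\Pi_X\Res_X=\Pi_{C\cup X}$. With the flag up, it is $\eps^{|X|}$ times a product of lazy transpositions inside $X$.
\item A sequence of length $O(|X|^2)$ which acts as $\Pi_{C\cup X}$ with the flag down, and as a scalar $\eps^{O(|X|^2)}$ with the flag up.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\{x_1,x_2,\dots\}$, and let $I_i$ be the flagged identity operation on $\{x_i\}$. For (i), apply $I_1$. Then, for $i=2,3,\dots$, apply $\bigl(x_1,x_i,\frac{2a+1}{2a+i}\bigr)$ followed by $I_1$. With the flag down this is reservoir sampling, and it leaves a uniform ordered sample in $C\cup\{x_1\}$.

For (ii), take $i=1,2,\dots$ in turn. Apply $\bigl(x_i,x_l,\frac1{2a+i-l+1}\bigr)$ for $l=1,\dots,i-1$, followed by $I_i$. With the flag down, this sends the counter at $x_i$ to a uniform position of $C\cup\{x_1,\dots,x_i\}$, so the whole sequence is $\Pi_{C\cup X}$. Each displayed lazy transposition has an inverse of norm at most $3$. Append these inverses in reverse order, as flagged operations. With the flag down they have no further effect, and with the flag up they undo the sequence.
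\end{proof}

The next lemma lets us consult a large table while losing only a few factors of $\eps$.

\begin{lemma}\label{lem:lookup}
Let $W:\{0,1\}^b\to[-1,1]$. There is a sequence of length $O(b2^b)$, acting on the flag, $b$ bits and $O(b^2)$ spare positions, with the following properties. If the flag is up, the bits hold $y$ and the state is invariant under permutations of the spare positions, then the sequence multiplies the state by $\eps^{\ell}W(y)$, where $\ell=O(b^2)$ does not depend on $y$. The spare positions include copies of the flag, and if the flag and all its copies are down, then they stay down.
\end{lemma}

\begin{proof}
Let the register $\mathcal R_0$ consist of $C_0=C$ and the $b$ bits. From the spare positions, form registers $\mathcal R_1,\dots,\mathcal R_b$, where $\mathcal R_l$ has a flag $C_l$ and places for the bits $l+1,\dots,b$.

For $x\in\{0,1\}$, the routine $\mathrm{Pass}(l,x)$ tests whether bit $l+1$ of $\mathcal R_l$ equals $x$. If so, it swaps the later bits into $\mathcal R_{l+1}$, one at a time, using operations flagged by $C_l$. It ends with $\Pi_X+\eps G$, where $X$ consists of $C_l$, $C_{l+1}$ and the tested bit. Here $G$ projects onto the states in which one of these flags is up and the other is down, and swaps the two flags if the test succeeds. This operator exists by Lemma \ref{lem:local}.

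For a word $u$ of length $l<b$, the routine $\mathrm{Visit}(u)$ does the following for $x=0,1$: it runs $\mathrm{Pass}(l,x)$, then $\mathrm{Visit}(ux)$, and then $\mathrm{Pass}(l,x)$ in reverse. For $l=b$ it is multiplication by $W(u)$, flagged by $C_b$. We run $\mathrm{Visit}$ on the empty word. When a test fails, the ensuing visit touches only positions on which the state is invariant, so it acts exactly as the identity. The raised flag therefore meets four passes at each level and the single entry $W(y)$, and everything returns to its place. If all flags are down, each operation acts as a uniform shuffle of a set that contains every flag it meets.
\end{proof}

\subsection{Programs}

A \emph{program} is a fixed list of instructions acting on linear combinations of bit strings. The length of the strings is its \emph{space}, and the number of instructions is its \emph{time}. An instruction is either a \emph{gate}, which is a real matrix on at most three bits, or a \emph{look-up}, which is a diagonal real matrix on at most $\log_2N+O(1)$ bits. All entries have absolute value at most $2^{N^2}$.

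Inputs and outputs are padded with zeros. A \emph{run} is a sequence of strings leading from an input to an output, and its \emph{weight} is the product of the entries that it uses. The program \emph{computes} the matrix of total weights. Its \emph{height} is the largest absolute value of the weight of a single run. It is \emph{$t$-feasible} if its time is $\Ot(\bar t)$, and its space and number of look-ups are $\Ot(q^4)$. Note that a $t$-feasible program is $t'$-feasible for $t'\geq t$.

Gates can guess or erase a bit, reject a run, and apply any matrix on $O(1)$ bits. They can do arithmetic on integers of $O(\log N)$ bits in time $\Ot(1)$. One look-up multiplies the weight by a function of an integer of size $O(N)$, such as a factorial, its reciprocal, or a power of a fixed number. An \emph{explicit sum} is a sum over $O(q^2)$ integer variables, with constraints checked by $O(q^2)$ arithmetic operations, of products of $O(q^2)$ such factors. It is computed in time $\Ot(q^2)$, with one run for each term. The expansions \eqref{eq:dg}, \eqref{eq:frame} and \eqref{eq:nu} give explicit sums when there are $O(q)$ parts.

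A program with entries in $[-1,1]$ can be carried out using flagged operations and Lemma \ref{lem:lookup}. Small height will allow us to recover the lost factors of $\eps$.

\begin{lemma}\label{lem:rescale}
Suppose that a $t$-feasible program computes $W$ and has height at most $2^{-h}$, where $0\leq h\leq N^2$ is an integer. Then some $t$-feasible program with entries in $[-1,1]$ computes $2^{h-\tau}W$, where $\tau=\Ot(\bar t)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the time of the given program. Write each non-zero entry as $x=x'2^e$, where $e=\max\{\lceil\log_2|x|\rceil,-N^5\}$. The new program uses $x'$ in place of $x$, and adds $e$ to a register. For a look-up, it guesses the bits of $e$ and checks each of them with a look-up.

Every run of non-zero weight has $\sum e\leq\tau-h$. This is clear if some $e$ equals $-N^5$, and otherwise it follows from $2^e\leq2|x|$. So we may finish by multiplying by $2^{-v}$, where $v=\tau-h-\sum e\geq0$. This takes one gate for each binary digit of $v$.
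\end{proof}

We next use programs to calculate the effect of a scheme. Let $G=\Pi_{\cQ'}G\Pi_\cQ$ be an operator on a set $Z$, where $\cQ$ and $\cQ'$ are partitions of $Z$ into $O(q)$ parts. We call $G$ \emph{$t$-feasible} if its matrix in the count bases is computed by a $t$-feasible program. We call it \emph{$t$-simple} if this program can be taken to have height at most $1$.

A \emph{scan} is a product of $\Ot(\bar t)$ independent random permutations, each on $O(1)$ positions, in which only $\Ot(1)$ positions are open at any time. Here a position is \emph{open} between its first and last uses.

\begin{lemma}\label{lem:simple}
Let $\cQ$ and $\cQ'$ be partitions of $\Omega$ into $O(q)$ parts.
\begin{enumerate}[label=(\roman*)]
\item The matrices of an exchange and of $\Pi_{\cQ'}\sigma\Pi_\cQ$, for a permutation $\sigma$, are explicit sums with terms in $[0,1]$. The intersection numbers of $\sigma\cQ$ and $\cQ'$ may be given as part of the input.
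\item If $G$ is a scan, then $\Pi_{\cQ'}G\Pi_\cQ$ is $t$-simple.
\item If $G_1,\dots,G_p$ are $t$-feasible operators on subsets of $\Omega$ and $p=O(1)$, then $G_p\cdots G_1\Pi_\cQ$ is $t$-feasible. Its height is at most the product of their heights.
\item For $t=\lfloor\sqrt{\log N}\rfloor$, every set has a $t$-simple $t$-mixer of cost $o(N^{1+\alpha})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), sum over the numbers of counters that pass from each old part to each new part, and over the number of swaps in the case of an exchange. The terms are products of hypergeometric probabilities and, for an exchange, the probability of that number of swaps.

For (ii), guess the content of each position when it opens, and subtract it from the count of its part of $\cQ$. Store the contents of the open positions, and apply the local transition matrices to them. When a position closes, add its content to the count of its part of $\cQ'$. At the end, guess how many of the untouched counters lie in each intersection of an old part with a new part. Multiply by the probability of all the guesses about the initial set, which is a ratio of binomial coefficients. The weight of each run is a probability.

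For (iii), keep track of a partition in whose count basis the current state lies. To apply an operator on $Z$, use (i) to pass to the partition formed by its input parts and the old parts with $Z$ removed. The number of parts grows only additively.

For (iv), use Lemma \ref{lem:base} with $k=\lceil N/q\rceil$. Add shuffles of $q$ sets of size at most $k$, covering all positions, at both ends. There are at most $qN^{o(1)}$ exchanges, each of which adds at most two parts. The procedure in (iii) therefore takes time $q^2N^{o(1)}$. The cost is at most $qN^{o(1)}k^{1+\alpha}=o(N^{1+\alpha})$.
\end{proof}

We can now define the approximate shuffle of a set $Z$. Delete fewer than $q^2$ points to obtain a set $Z'$ whose size is divisible by $q^2$. Let $\Sel$ select $Z\setminus Z'$ from $Z$. Here and below, selections use $k=\lceil N/m\rceil$. Let $K$ be an $s$-mixer on $Z'$. Let $P$ shuffle the rows of a grid on $Z'$, and then perform $L$ further shuffles, alternately of the columns and the rows. Put
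\[Q_Z=P\,K\,\Sel.\]

\begin{lemma}\label{lem:approx}
Suppose that $s<t\leq\rho N/3$, that $|Z'|\geq N/3$, and that $K$ is $t$-simple. Then $Q_Z$ is a $t$-simple $s$-mixer. In degrees at most $t$, the operator $Q_Z-\Pi_Z$ has norm at most $N^{O(t)}2^{-sL}$, and it is $t$-feasible with height at most $N^{O(t)}2^{-sL}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:simple}(i), the matrix of $P$ is computed in time $\Ot(Lq^2)$ with height at most $1$. Since $L\leq q$, the operator $Q_Z$ is $t$-simple. Let $\Theta_j$ refer to $Z'$. As $\Pi_Z=\Pi_{Z'}\Sel$, in degrees at most $t$ we have
\[Q_Z-\Pi_Z=\sum_{s<j\leq t}P\Theta_j\,K\,\Sel.\]
In particular, $Q_Z$ is an $s$-mixer. Write $z$ for multiplication by $z_{Z'}$. By (R1), in degree $j+l$ on $Z'$,
\[P\Theta_j=\frac{z^l\,\Theta_jP\,(z^*)^l}{l!\,(|Z'|-2j)_l},\]
where the middle factor $\Theta_jP$ acts in degree $j$. In that degree $\Theta_j$ kills the multiples of $z_{Z'}$, and every shuffle preserves these multiples. So we may replace each of the last $L$ shuffles in $P$ by the expansion from Lemma \ref{lem:grid}. This gives total absolute weight at most $2^{-jL}$ from each basis vector $x_c$.

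The remaining factors are $z^l$, $(z^*)^l$, the expression \eqref{eq:frame} for $\Theta_j$, and the rescalings between $x_c$ or $y_c$ and $[c]$. Each is an explicit sum with $N^{O(t)}$ terms of size at most $N^{O(t)}$. This proves the bound on the norm, and Lemma \ref{lem:simple}(iii) gives the bound on the height.
\end{proof}

\section{Cancelling the error}\label{sec:main}

In this section we turn $s$-mixers into a $t$-mixer. Let $\Omega$ have $n\geq N/3$ positions, and assume that
\begin{equation}\label{eq:range}
t\geq\log N,\qquad\log^2t\leq s<t\leq s\,\bar t^{\,\eta}.
\end{equation}
Then $sL\geq tN^{\gamma\eta}$, so $sL$ is much larger than any quantity that is $\Ot(t)$. We partition $\Omega$ into blocks $B_1,\dots,B_m$ in one of two ways.
\begin{itemize}
\item In the \emph{sparse case}, $t\leq N^{1-\eta/2}$. The blocks $B_1$ and $B_2$ have size $\kappa=4t$, and the others are as equal as possible.
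\item In the \emph{dense case}, $t=\lfloor\rho N/3\rfloor$ and $n=m\lfloor N/m\rfloor$. All blocks have size $\kappa=n/m$.
\end{itemize}
Choose $\kappa$ positions from each $B_i$ to form row $i$ of an $m\times\kappa$ array, called the \emph{window}.

Let $F$ consist of the first $f$ positions of row $2$. It holds a flag $C$ followed by a sufficiently large multiple of $\log t$ bits, so $f=O(\log t)$. Match consecutive positions of $F$, and write $d_F$ and $\Delta_F$ for the corresponding vector and operator. Put $\Omega'=\Omega\setminus F$ and
\[\Pi=\prod_i\Pi_{B_i},\qquad\Pi'=\prod_i\Pi_{B_i\setminus F}.\]
The positions of $F$ are singleton parts in the partition belonging to $\Pi'$. List a maximum matching from $B_1$ to $B_2\setminus F$, then one from $B_3$ to $B_4$, and so on. Let $\beta_j$ consist of the first $j$ edges in this list.

A \emph{pattern} consists of indices $i,i'$ and a $\kappa$-regular bipartite multigraph from $[m]$ to $[m]$, which contains $f/2$ edges $i\to2$ and a further $f/2$ edges $i'\to2$. It determines a permutation of the window as follows. For $l=1,\dots,\kappa$, remove the first available perfect matching from the multigraph and apply it to column $l$. For $l\leq f$ we require this matching to contain $i\to2$ if $l$ is odd, and $i'\to2$ if $l$ is even. This is possible because every edge of a regular bipartite multigraph lies in a perfect matching, and each matching uses only one edge into $2$.

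We let $y=(y_1,y_2,y_3)$ range over the triples of patterns in which $y_1$ and $y_3$ have $i<i'$, and $y_2$ has $i=i'=2$. We write $\sigma_{y_1},\sigma_{y_2},\sigma_{y_3}$ for their permutations. Note that $\sigma_{y_2}$ fixes $F$ pointwise, and that $y$ can be stored in $3m^2\log_2\kappa+O(1)$ bits.

\begin{construction}\label{con:main}
Let $W$ be a real function of $y$. The scheme has five stages, in which the steps involving $y$ take effect only when the flag is up.
\begin{enumerate}
\item Apply $\Pi$. Raise the flag on a small part of the state, guess $y$, store it in $F$ and apply $\sigma_{y_1}$. Apply $\Pi'$.
\item Apply $\sigma_{y_2}$ and then $\Pi'$.
\item Multiply by $W(y)$ and apply $\Pi'$.
\item Apply an approximate shuffle $M$.
\item Run stage 1 in reverse, with $y_3$ in place of $y_1$.
\end{enumerate}
\end{construction}

Stage 4 will use one $s$-mixer on $n-o(N)$ positions in the sparse case, and four $s$-mixers on $n/2-o(N)$ positions in the dense case. We assume that these mixers are $t$-simple and act on at least $N/3$ positions.

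\begin{theorem}\label{thm:step}
The function $W$ can be chosen so that Construction \ref{con:main} vanishes on $V_j$ for $f<j\leq t$. The scheme is $t$-simple. Apart from the $s$-mixers, it costs at most $C_0m^{-\alpha}N^{1+\alpha}$, where $C_0$ is an absolute constant.
\end{theorem}

\subsection{Filling in the stages}

When the flag is up we suppress positive scalar factors, such as the powers of $\eps$. None of them depends on $y$, and we account for them in Lemma \ref{lem:branches}.

\paragraph{Stages 1, 2 and 5.}
Let $\pi_{ii'}$ be the permutation which, in each column $l\leq f$, swaps row $2$ with row $i$ if $l$ is odd, and with row $i'$ if $l$ is even. Let $F_0\subset F$ consist of the flag and the first $2\lceil\log_2m\rceil$ bits. Let $X$ be the union of the columns that meet $F_0$, let $\cQ$ be its partition into rows, and let $\pi^0_{ii'}$ be the restriction of $\pi_{ii'}$ to $X$. Since $a\geq m$, Lemma \ref{lem:local} provides the operator
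\begin{equation}\label{eq:raise}
\Pi_X+\eps\sum_{i<i'}|\phi,i,i'\rangle\,d_{F_0}^*\,\pi^0_{ii'}\,\Pi_\cQ,
\end{equation}
which we apply after $\Pi$. Its first term leaves the flag down. Its second term leaves the flag up, with $i$ and $i'$ stored in $F_0$.

Using flagged operations, we apply the rest of $\pi_{ii'}$ and project the other bits of $F$ onto $|0\rangle$. We then guess $y$, reject it unless $y_1$ has the indices $i,i'$, and erase the bits of $F_0$. Finally we apply $\sigma_{y_1}\pi_{ii'}^{-1}$, which fixes $F$ pointwise. This is done one column at a time, using a working copy of the multigraph in $F$, which is erased afterwards. The part of stage 1 that ends with the flag up is therefore
\[\sum_y\Pi'\,|\phi,y\rangle\,d_F^*\,\sigma_{y_1}\Pi.\]
Stage 2 is carried out column by column in the same way.

Each of stages 1, 2 and 5 uses $\Ot(t)$ flagged operations. With the flag down, these operations form a scan, because only the first $f$ columns and the current column are ever open.

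\paragraph{Stage 3.}
Let $r=0$ if $t\leq N^\gamma$, and $r=\lceil\sqrt t\rceil$ otherwise. Pair the edges of $\beta_{2r}$ to form $r$ further bits, and reserve $O(\log^2t)$ other positions of $B_1$ as spare positions for Lemma \ref{lem:lookup}. The spare positions have just been shuffled by $\Pi'$, so that lemma applies. Project the new bits onto $|0\rangle$, run a program that multiplies by a fixed multiple of $W(y)$, and project again. Then apply Lemma \ref{lem:routines}(ii) to $F$, the new bits and the spare positions, and finish with $\Pi'$.

With the flag up, this stage acts as $W(y)J$, where $J=4^{-r}\Pi'\Delta_{\beta_{2r}}\Pi'$. With the flag down, it is a uniform shuffle of a fixed set followed by $\Pi'$. In particular, \emph{its action with the flag down does not depend on the program}. This is why the program can compute the error of the scheme that contains it.

\paragraph{Stage 4.}
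In the sparse case, let $S_1=B_1$ and $S_2=B_2\setminus F$. In the dense case, let $S_1$ be the union of the odd blocks and let $S_2=\Omega'\setminus S_1$. Write $u_i=|S_i|$, so that $u_1\geq u_2\geq t$. Let $H$ be a layer between $S_1$ and $S_2$. Its number of swaps has the law of $|X\setminus S_2|$, where $X$ is a uniform $u_2$-subset of $C\cup S_1\cup S_2$. Put $R=\Pi'\Res_{S_1}\Pi'$ and
\[D=\Pi_{S_1}\Pi_{S_2}R\;H\;\Pi_{S_1}\Pi_{S_2}R.\]
The layer $H$ is tuned for a population that includes $C$. It is therefore slightly mistuned when the flag is up, and this lets that part of the state survive.

In the dense case, let $M_0=D$. We obtain $M$ by replacing each of the four shuffles $\Pi_{S_i}$ by $Q_{S_i}$.

In the sparse case, let $A=\Omega'\setminus(S_1\cup S_2)$ and choose $S_3\subset A$ of size $u_1$. Let $\Sel$ select $S_2\cup S_3$ from $\Omega'\setminus S_1$. Let $H'$ be a layer of size $u_1$ between $S_1$ and $S_3$. The number of its transpositions that do \emph{not} swap has the law of $|X\cap S_1|$, where $X$ is a uniform $(u_1+u_2)$-subset of $\Omega'$. Put $M_0=\Pi_ADH'\Sel$. We obtain $M$ by replacing $\Pi_A$ by $Q_A$.

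We mark the actions with the flag down and up by arrows. Thus $M^\uparrow$ is an operator on $\Omega'$.

\begin{lemma}\label{lem:middle}
The operator $M_0^\downarrow\Pi'$ vanishes on $V_j(\Omega)$ for $j>f$. If $2r\leq j\leq t$ and $\chi_j=\Pi'd_{\beta_j}$, then
\[|\langle\chi_j,M^\uparrow J\chi_j\rangle|\geq N^{-O(t)}.\]
\end{lemma}

\begin{proof}
With the flag down, Lemma \ref{lem:routines}(i) shows that $D$ performs an exchange between $C\cup S_1$ and $S_2$. By the choice of $H$, we have $D^\downarrow=\Pi_{C\cup S_1\cup S_2}\Pi'$. In the sparse case, $H'\Sel\Pi'$ leaves in $S_1\cup S_2$ a uniform subset of the contents of $\Omega'$. In both cases, then, $M_0^\downarrow\Pi'=\Pi_{C\cup S_1\cup S_2}\Pi_{\Omega'}$. The first claim follows from (R2).

Write $\chi=\chi_j$ and $\psi=\Pi_{S_1}\Pi_{S_2}\chi$. With the flag up, $D^\uparrow=\Pi_{S_1}\Pi_{S_2}H\Pi_{S_1}\Pi_{S_2}\Pi'$, which is self-adjoint. We apply \eqref{eq:eigen} with
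\[p_l=\binom jl\frac{(u_1+2a)_l\,(u_2)_{j-l}}{(u_1+u_2+2a)_j}.\]
By the Chu--Vandermonde identity, $D^\uparrow\chi=\lambda\psi$, where
\[\lambda=\frac{(u_2)_j}{(u_1+u_2+2a)_j}\sum_l(-1)^l\binom jl\frac{(u_1+2a)_l}{(u_1)_l}=\frac{(u_2)_j\,(-2a)_j}{(u_1+u_2+2a)_j\,(u_1)_j}.\]
Hence $|\lambda|\geq N^{-2j}$. In the dense case, $\langle\chi,M_0^\uparrow\chi\rangle=\lambda\|\psi\|^2$.

In the sparse case, $\chi$ and $\psi$ have no counters in $A$. So we may insert $\Pi_{A\setminus S_3}$ after $\Sel$, which gives $\langle\chi,M_0^\uparrow\chi\rangle=\lambda\langle\psi,H'\psi'\rangle$ with $\psi'=\Pi_{\Omega'\setminus S_1}\chi$. Let $v$ be the sum of all $j$-subsets of $S_1$. We have $\langle v,\psi'\rangle=1$, so by (R3) the projection of $v$ onto $V_j(\Omega')$ is $\psi'/\|\psi'\|^2$. Therefore $\langle\psi,H'\psi'\rangle=\|\psi'\|^2\langle\psi,H'v\rangle$. The last inner product is the probability that a uniform $j$-subset of $S_1$ stays in $S_1$, namely $(u_1+u_2)_j/(|\Omega'|)_j$.

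By \eqref{eq:norm}, in both cases $|\langle\chi,M_0^\uparrow\chi\rangle|\geq N^{-4j}$. By Lemma \ref{lem:approx}, replacing $M_0$ by $M$ changes this inner product by at most $N^{O(t)}2^{-sL}$, which is negligible.

It remains to insert $J$. The vector $\chi$ is a product of vectors as in (R3), one for each pair of blocks used by $\beta_j$, and $\beta_{2r}$ lies in the first pair. So $\chi$ is an eigenvector of $J$. The operator $4^{-r}\Delta_{\beta_{2r}}$ is an orthogonal projection that fixes $d_{\beta_j}$. The eigenvalue is therefore at least
\[\frac{\langle\chi,d_{\beta_j}\rangle^2}{\|\chi\|^2\|d_{\beta_j}\|^2}=2^{-j}\|\chi\|^2\geq(2N)^{-j}.\qedhere\]
\end{proof}

Call $W$ \emph{small} if either $t\leq N^\gamma$ and $|W|\leq2^{-sL/2}$, or $t>N^\gamma$ and multiplication by $W$ is computed by a $t$-feasible program of height at most $2^{-sL/2}$.

\begin{lemma}\label{lem:branches}
If $W$ is small, then the program in stage 3 can be chosen so that Construction \ref{con:main} has the operator $\cE^\downarrow+\cE^\uparrow$. Here $\cE^\downarrow$ does not depend on $W$, and
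\begin{equation}\label{eq:up}
\cE^\uparrow=\sum_yW(y)\,(\Pi'\sigma_{y_3}\Pi)^*\;\Delta_FM^\uparrow J\;(\Pi'\sigma_{y_2}\Pi')\;(\Pi'\sigma_{y_1}\Pi).
\end{equation}
\end{lemma}

\begin{proof}
Split the operator according to the two terms of \eqref{eq:raise}. Stages 2, 3 and 4 preserve both states of the flag. These states are orthogonal, and stage 5 is the adjoint of a copy of stage 1, so there are no cross terms. We let $\cE^\downarrow$ be the term with the flag down. The term with the flag up is \eqref{eq:up}, up to a scalar.

If $t\leq N^\gamma$, then $y$ has at most $\log_2N$ bits, and multiplication by $2^{sL/2}W$ is a single look-up. Otherwise, Lemma \ref{lem:rescale} gives a program for $2^{sL/2-\Ot(t)}W$ with entries in $[-1,1]$. Its time is $\Ot(t)$ and its space is $\Ot(q^4)\leq r$. In both cases the product of the suppressed scalars is at least $2^{-\Ot(t)}$. Since $sL\geq tN^{\gamma\eta}$, one further gate, which multiplies by a number in $(0,1]$, makes the overall scalar exactly $1$.
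\end{proof}

\subsection{Choosing the weights}

\begin{proof}[Proof of Theorem \ref{thm:step}]
The operator $\cE^\downarrow$ begins and ends with $\Pi$. It is a product of $O(1)$ uniform shuffles, exchanges, operators $Q_Z$ and scans, and each scan is followed by $\Pi$ or $\Pi'$. By Lemmas \ref{lem:simple} and \ref{lem:approx}, it is $t$-simple.

If we replace every $Q_Z$ by $\Pi_Z$, then by Lemma \ref{lem:middle} the product vanishes on $V_j$ for $j>f$. On these spaces, $\cE^\downarrow$ therefore agrees with a telescoping sum $E$ of at most four products, each containing one factor $Q_Z-\Pi_Z$. By Lemma \ref{lem:approx}, $E$ vanishes on $V_j$ for $j\leq s$. In degrees at most $t$ it is $t$-feasible, and both its norm and its height are at most $N^{O(t)}2^{-sL}$.

Fix $s<j\leq t$, and let $g,g'$ range over the types of matchings with $j$ edges, relative to $\{B_1,\dots,B_m\}$. Applying \eqref{eq:frame} on both sides of $E$ gives
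\begin{equation}\label{eq:error}
\cE^\downarrow=\zeta_j^{-2}\sum_{g,g'}n_gn_{g'}\langle d_{g'},Ed_g\rangle\,d_{g'}d_g^*\qquad\text{on }V_j.
\end{equation}
We now produce each rank one map in this sum by an operator of the form \eqref{eq:up}.

Put $j'=j-f/2$. By \eqref{eq:range} we have $j\geq m^2f$, so some pair $i<i'$ has $g_{ii'}\geq f/2$. Take the first such pair. Let $\sigma_g$ be a permutation that carries a matching of type $g$ onto the union of the matching of $F$ and $\beta_{j'}$, respecting orientations. It sends $f/2$ edges of type $ii'$ to $F$, and it sends the other edges, ordered by type, to $\beta_{j'}$. It keeps as many uncovered points as possible in their own blocks, and assigns the remaining ones, of which there are at most $2j$, to the vacancies in order. Let $\Theta'$ be the right side of \eqref{eq:newton} for the set $\Omega'$ and the index $j'$. Define
\[I_g=\Pi'\Delta_{\beta_{j'}}\sigma_g\Pi,\qquad O_{g'g}=I_{g'}^*\;\Delta_FM^\uparrow J\;\Theta'\,I_g.\]
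For $l\leq t$, the operator $\Delta_FI_g$ maps $V_l$ into $d_FV_{l-f/2}(\Omega')$, or to zero if $l<f/2$. So $O_{g'g}$ vanishes on $V_l$ unless $l=j$. For $v\in V_j$ we have $\Delta_FI_gv=\langle d_g,v\rangle\,d_F\chi_{j'}$. It follows that
\[O_{g'g}=\lambda_j\,d_{g'}d_g^*\quad\text{on }V_j,\qquad\text{where }\lambda_j=\langle\chi_{j'},M^\uparrow J\chi_{j'}\rangle.\]
By \eqref{eq:range} we have $j'\geq2r$, so Lemma \ref{lem:middle} gives $|\lambda_j|\geq N^{-O(t)}$. In view of \eqref{eq:error}, it is enough to arrange that
\begin{equation}\label{eq:target}
\cE^\uparrow=-\sum_{s<j\leq t}\ \sum_{g,g'}\frac{n_gn_{g'}\langle d_{g'},Ed_g\rangle}{\lambda_j\zeta_j^2}\,O_{g'g}.
\end{equation}

Expand $\Delta_{\beta_{j'}}$ in $I_g$ and $I_{g'}$, and expand $\Theta'$, as linear combinations of permutations. Each permutation $\sigma$ that arises changes the block of at most $4t$ points. So it moves at most $\kappa$ points out of each block, which in the dense case is automatic. Subtract $|B_i|-\kappa$ from the $i$th diagonal entry of the table $(|\sigma B_i\cap B_{i'}|)$. The result is a $\kappa$-regular bipartite multigraph, and together with the blocks from which $\sigma$ fills $F$ it forms a pattern. A double coset of Young subgroups is determined by its intersection numbers. Hence $\Pi'\sigma\Pi$, or $\Pi'\sigma\Pi'$ in the case of $\Theta'$, does not change when $\sigma$ is replaced by the permutation of this pattern. This puts \eqref{eq:target} in the form \eqref{eq:up}, and defines $W$.

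We check that $W$ is small. Classify the edges of $\beta_{j'}$ by their blocks and by the blocks of their preimages. There are $O(1)$ classes, and the pattern of a term of $I_g$ depends only on the number of edges swapped in each class. Similarly, group the matchings in $\Theta'$ by type, and then by the numbers of swapped edges. Finally, expand $d_g$ and $d_{g'}$ using \eqref{eq:dg}. This writes $W(y)$ as a sum over $O(1)$ integer variables, and we can check with $O(1)$ arithmetic operations whether a term has the patterns $y$. Each term is the product of an entry of the matrix of $E$ and a coefficient of size at most $N^{O(t)}$. The coefficient consists of a sign, $1/\lambda_j$ and a ratio of $O(1)$ factorials, so it takes $O(1)$ look-ups. Hence multiplication by $W$ is computed by a $t$-feasible program, and both $|W|$ and the height are at most $N^{O(t)}2^{-sL}\leq2^{-sL/2}$. Lemma \ref{lem:branches} now gives the first claim of the theorem.

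To see that $\cE^\uparrow$ is $t$-simple, guess $y$, multiply by $W(y)$ and apply Lemma \ref{lem:simple} to the factors in \eqref{eq:up}. The operator $M^\uparrow$ is handled in the same way as $\cE^\downarrow$. The operator $\Delta_F$ is a product of gates with entries $0,\pm1$. The operator $J$ is a sum of operators $\Pi'\sigma\Pi'$ with coefficients $\pm4^{-r}\binom{2r}{e}$. So $\cE^\downarrow+\cE^\uparrow$ is $t$-simple.

Finally we bound the cost, leaving out the $s$-mixers. The number of selections and of uses of $\Pi$ and $\Pi'$ is bounded by an absolute constant. Each costs at most an absolute constant times $m(N/m)^{1+\alpha}$. In the sparse case, the shuffles of $S_1$ and $S_2$ cost $o(N^{1+\alpha})$. Each grid shuffle $P$ costs at most $(L+1)q^{-\alpha}N^{1+\alpha}$, which is $o(N^{1+\alpha})$ since $2\eta<\alpha\delta$. The look-ups use $\Ot(q^4N)=o(N^{1+\alpha})$ lazy transpositions, and everything else uses $\Ot(N)$.
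\end{proof}

It remains to iterate the construction. It is important here that the sparse case uses only one $s$-mixer, so that the costs of successive levels add.

\begin{proof}[Proof of Proposition \ref{prop:mixer}]
Take $\rho$ from Lemma \ref{lem:grid}. Let $t_0=\lfloor\sqrt{\log N}\rfloor$, $t_1=\lceil\log^2N\rceil$ and
\[t_{i+1}=\bigl\lfloor\min\{t_i\,\bar t_i^{\,\eta},\,N^{1-\eta/2}\}\bigr\rfloor.\]
This sequence passes $N^\gamma$ within $1/\eta+3$ steps. After that, its logarithm grows by a factor of $1+\eta-o(1)$ at each step. It therefore reaches $t_h=\lfloor N^{1-\eta/2}\rfloor$ with $h\leq C_1\eta^{-1}\log m$, where $C_1$ is absolute. Each pair $(s,t)=(t_{i-1},t_i)$ satisfies \eqref{eq:range}, and so does $(t_h,\lfloor\rho N/3\rfloor)$.

We build $t_i$-simple $t_i$-mixers $K_i$. Lemma \ref{lem:simple}(iv) gives $K_0$. For $i\geq1$, apply the sparse case of Theorem \ref{thm:step} using $K_{i-1}$. This kills $V_j$ for $f<j\leq t_i$, where $f=O(\log t_i)$. To kill $V_1,\dots,V_f$, append $K_0$ if $i=1$, and append $K_1$ if $i\geq2$. The result is $t_i$-simple by Lemma \ref{lem:simple}(iii).

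On $N$ positions, first select a set of $N\bmod m$ positions. On the other positions, apply the dense case of Theorem \ref{thm:step} using four copies of $K_h$, and then apply $K_1$. By Lemma \ref{lem:select}, this is a $\lfloor\rho N/3\rfloor$-mixer.

The number $h$ is bounded independently of $N$. So all the mixers that we need act on at least $N/2-o(N)$ positions, and all implied constants remain bounded. Put $c=(C_0m^{-\alpha}+o(1))N^{1+\alpha}$, increasing $C_0$ if necessary so that $c$ also bounds the cost of a selection. Then $K_1$ costs at most $c$ and $K_i$ costs at most $2ic$, so the final mixer costs at most $(8h+3)c$. Since $m^{-\alpha}\log m\to0$, this is at most $\xi N^{1+\alpha}$ if we choose first $m$ and then $N$ large enough.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem \ref{thm:main} determines $U(n)$ up to a factor of $n^{o(1)}$. Our proof gives no explicit bound on this factor, because Lemma \ref{lem:local} is not quantitative. The best lower bound is still the one from counting.

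\begin{problem}
Is $U(n)\leq n(\log n)^{O(1)}$? Is $U(n)=O(n\log n)$?
\end{problem}

The probabilities in our shuffles come from an existence argument, and we have not tried to compute them. By contrast, the sweeping constructions of length $\binom n2$ in \cite{AH} use only fractions with denominator at most $n$.

\begin{problem}
Is there a transposition shuffle of length $n^{1+o(1)}$ in which every probability is rational?
\end{problem}

Finally, our sequences make long runs of operations on a single flag, so they are far from parallel. The \emph{depth} of a sequence is the least number of rounds of disjoint transpositions needed to perform it.

\begin{problem}
Is there a transposition shuffle of depth $n^{o(1)}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AH} O.~Angel and A.~E.~Holroyd. Perfect shuffling by lazy swaps. \emph{Electron. Commun. Probab.}, \textbf{23}, 2018.

\bibitem{CST} T.~Ceccherini-Silberstein, F.~Scarabotti and F.~Tolli. \emph{Harmonic Analysis on Finite Groups}. Cambridge University Press, 2008.

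\bibitem{Czumaj} A.~Czumaj. Random permutations using switching networks. In \emph{Proceedings of STOC 2015}, pages 703--712.

\bibitem{DiV} D.~P.~DiVincenzo, D.~Bacon, J.~Kempe, G.~Burkard and K.~B.~Whaley. Universal quantum computation with the exchange interaction. \emph{Nature}, \textbf{408}:339--342, 2000.

\bibitem{stack} J.~Fitzsimons. What is the most efficient way to generate a random permutation from probabilistic pairwise swaps? Question and answers, Theoretical Computer Science Stack Exchange, 2011.

\bibitem{FH} W.~Fulton and J.~Harris. \emph{Representation Theory: A First Course}. Springer, 1991.

\bibitem{GLM} V.~Giovannetti, S.~Lloyd and L.~Maccone. Quantum random access memory. \emph{Phys. Rev. Lett.}, \textbf{100}:160501, 2008.

\bibitem{GJRS} C.~Groenland, T.~Johnston, J.~Radcliffe and A.~Scott. Perfect shuffling with fewer lazy transpositions. arXiv:2208.06629, 2022.

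\bibitem{HP} S.~Hui and C.~J.~Park. The representation of hypergeometric random variables using independent Bernoulli random variables. \emph{Comm. Statist. Theory Methods}, \textbf{43}:4103--4108, 2014.

\bibitem{JJL} B.~Janzer, J.~R.~Johnson and I.~Leader. Partial shuffles by lazy swaps. arXiv:2210.13286, 2022.

\bibitem{JS} V.~Jurdjevic and H.~J.~Sussmann. Control systems on Lie groups. \emph{J. Differential Equations}, \textbf{12}:313--329, 1972.

\bibitem{KBLW} J.~Kempe, D.~Bacon, D.~A.~Lidar and K.~B.~Whaley. Theory of decoherence-free fault-tolerant universal quantum computation. \emph{Phys. Rev. A}, \textbf{63}:042307, 2001.

\bibitem{Marin} I.~Marin. L'alg\`ebre de Lie des transpositions. \emph{J. Algebra}, \textbf{310}:742--774, 2007. arXiv:math/0502119.

\end{thebibliography}

\end{document}
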